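# Characterizing complexity classes by arbitrary group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Following a proposal of Girard, Aubert and Seiller proved that positive observations built from the finite permutations of $\mathbf N$ decide exactly **co-NL**. We determine what positive observations decide for every group action. Depending on a condition on orbits, one obtains a proper subclass of **co-NL**, **co-NL** itself, or a class containing all recursively enumerable languages. We then remove positivity. With complex coefficients, finite permutations characterize $\mathbf{C_=L}$, and other groups characterize **P**, **NP**, **PSPACE** and many further classes.

## 1. Introduction

Implicit computational complexity describes complexity classes without imposing bounds on resources. Girard (2012) proposed such a description in terms of operator algebras. An input is an operator $N$ in the hyperfinite factor, and a group permutes copies of that factor. A program, or *observation*, is a matrix $\Phi$ over the group algebra, and it accepts when $\Phi N$ is nilpotent.

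Aubert and Seiller (2016a) proved that observations with positive coefficients over the group $\mathfrak S$ of finite permutations decide exactly **co-NL**. They defined the framework for any group action, and suggested reaching other classes by changing either the group or the set of observations. They later obtained **L** from a norm condition (Aubert and Seiller 2016b).

Further classes were reached in related frameworks. Aubert, Bagnol and Seiller (2016) characterize **P** in a semiring of logic programs. Seiller (2018; 2020) uses graphings to capture multi-head automata and probabilistic classes, and obtains **P** from a monoid of stack operations. Aubert and Bagnol (2018) suggest that negative coefficients could let branches of a computation interact.

We return to the original framework and follow both suggestions. For positive observations we classify all actions (Theorem 14). The class is **co-NL** exactly when the copy holding the input has an infinite orbit under the group, but a finite orbit under every finitely generated subgroup. If some finitely generated subgroup has an infinite orbit, every recursively enumerable language is decided. So no change of group yields a class of decidable languages larger than **co-NL**.

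Signs remove this obstruction. The group $\mathfrak S$ then characterizes the exact counting class $\mathbf{C_=L}$ (Theorem 16). Moreover, every nonempty countable class closed under joins and polynomial-time positive truth-table reductions is characterized by some group action (Theorem 23).

### Outline

Section 2 recalls the framework, and Section 3 identifies observations with weighted pointer machines. Sections 4 and 5 classify the positive case, the main step being a self-simulating machine that works on any infinite orbit of a finitely generated group. Section 6 treats signed observations over locally finite groups. Section 7 constructs groups for **P** and larger classes, using an identity test for their group rings.

## 2. Binary Integers and Observations

Let a discrete group $G$ act on a set $S$, and fix $o\in S$. We work in $(\bigotimes_{s\in S}\mathfrak R_s)\rtimes G$, where each $\mathfrak R_s$ is the hyperfinite $\mathrm{II}_1$ factor. The unitaries $\lambda(g)$ generate a von Neumann subalgebra $\mathfrak G$.

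Inputs are binary words $w=w_1\dots w_{n-1}$. Throughout, $n=|w|+1$, $w_0=\star$, and positions are taken in $\mathbf Z_n$.

**Definition 1 (Binary representation).** Index a basis of $\mathbf C^6$ by the pairs $(a,\epsilon)\in\{0,1,\star\}\times\{\pm1\}$. Define $M_w\in\mathfrak M_6(\mathbf C)\otimes\mathfrak M_n(\mathbf C)$ by
$$M_w(a,\epsilon;i)=\begin{cases}(w_{i+\epsilon},-\epsilon;\,i+\epsilon)&\text{if }w_i=a,\\0&\text{otherwise.}\end{cases}$$
A *binary representation* of $w$ is $N_w=(\mathrm{Id}\otimes\theta)(M_w)$, where $\theta:\mathfrak M_n(\mathbf C)\to\mathfrak R_o$ is a unital embedding.

This is the representation of Aubert and Seiller (2016a, Sections 2 and 4), with $\epsilon$ distinguishing outputs from inputs.

**Definition 2 (Observations).** An *observation* is an element $\Phi$ of some $\mathfrak M_6(\mathfrak G)\otimes\mathfrak M_k(\mathbf C)$. It decides the language
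$$[\Phi]=\{w\mid\Phi(N_w\otimes1)\text{ is nilpotent}\}.$$
The sets $P_+$, $P_{\geq0}$, $P_{\mathbf Z}$, $P_{\mathbf C}$ consist of the observations whose entries are finite sums $\sum\kappa_i\lambda(g_i)$, with the $\kappa_i$ respectively equal to $1$, nonnegative, integral, or complex. We write $\{P\}$ for the class of languages decided by members of $P$.

**Lemma 3.** *The algebra generated, without closure, by the image of $\theta$ and by $\lambda(G)$ acts faithfully on the vector space with basis $\mathbf Z_n^{Go}\times G$. Here $\theta(m)$ acts as $m$ on the coordinate $x(o)$ of $(x,h)$, and $\lambda(g)(x,h)=(gx,gh)$, where $(gx)(s)=x(g^{-1}s)$.*

*Proof.* By uniqueness of Fourier coefficients in a crossed product, each element is uniquely a finite sum $\sum a_g\lambda(g)$, with $a_g$ in the algebraic tensor product of copies of $\mathfrak M_n(\mathbf C)$ indexed by $Go$. The formulas satisfy the covariance relations, so they define an action. If $\sum a_g\lambda(g)$ annihilates every $(x,1)$, then $a_g$ annihilates every $gx$, so $a_g=0$. ∎

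## 3. Weighted Pointer Machines

**Definition 4.** A *machine* has a finite set $Q$ of states and a finite set of rules $(q,s,a,\epsilon,a',g,q',\kappa)$, with $s\in Go$, $g\in G$ and $\kappa\in\mathbf C\setminus\{0\}$. A *configuration* is a triple $(q,x,h)\in Q\times\mathbf Z_n^{Go}\times G$, and $x(s)$ is the position of *pointer* $s$.

The rule applies in state $q$ if $w_{x(s)}=a$ and $w_{x(s)+\epsilon}=a'$. It adds $\epsilon$ to $x(s)$, then applies $\lambda(g)$, and enters $q'$. Its *coefficient* is $\kappa$ and its *weight* is $\kappa g$. Weights multiply from right to left along a run.

The operator $\Theta_w$ sends a configuration to the sum of its successors, with their coefficients. The machine *accepts* $w$ if $\Theta_w$ is nilpotent.

Runs may start in any configuration. With positive coefficients nothing cancels, so $w$ is accepted exactly when the runs on $w$ have bounded length. A machine can read a letter, wait, or just apply a group element, by moving a pointer and moving it back.

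**Proposition 5.** *For each of the four kinds of coefficients, machines and observations decide the same languages. In particular $\{P_+\}=\{P_{\geq0}\}$.*

*Proof.* By Lemma 3, $\Phi(N_w\otimes1)$ is the operator of a machine whose states are the basis vectors of $\mathbf C^6\otimes\mathbf C^k$.

Conversely, given a machine, index a basis of $\mathbf C^k$ by its rules. For each rule $r=(q,s,a,\epsilon,a',g,q',\kappa)$ choose $h_r\in G$ with $h_rs=o$. Let the matrix $I$ have entry $\lambda(h_r)$ from $q$ to $(a,\epsilon;r)$. Let $J$ have entry $\kappa\lambda(gh_r^{-1})$ from $(a',-\epsilon;r)$ to $q'$. All other entries are zero. Then $\Theta_w=J(N_w\otimes1)I$, which is nilpotent exactly when $IJ(N_w\otimes1)$ is. Take $\Phi=IJ$.

Replacing positive coefficients by $1$ leaves the runs unchanged, which gives the last assertion. ∎

**Lemma 6.** *Each of these classes is closed under changing a language on finitely many words.*

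*Proof.* Suppose the changes concern words with $n\leq n_0$. Before each rule, insert an *inspection*: move pointer $o$ forward $2n_0$ times, recording the letters, and move it back. This reveals whether $n\leq n_0$, and if so determines $w$. On such a word, stop if it is to be accepted and inspect again otherwise. On longer words, apply the rule.

Any run stops or begins an inspection within $4n_0+1$ steps. On long words, the steps between the beginnings of consecutive inspections have operator $\Theta_w$, so nilpotency is unaffected. ∎

A machine is *defined over* a subgroup $H$ if its rules use group elements of $H$ and pointers of $Ho$. Every machine is defined over a finitely generated subgroup.

**Lemma 7.** *Suppose a finite set $O$ contains the pointers named in the rules and is invariant under their group elements. Let $X_w$ be the matrix over $\mathbf CG$, indexed by $Q\times\mathbf Z_n^O$, whose entries are the total weights of single steps. Then $\Theta_w$ is nilpotent if and only if $X_w$ is.*

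*Proof.* Whether a sequence of rules can be applied to $(q,x,h)$ depends only on $(q,x|_O)$. If its group elements have product $g$, it replaces $h$ by $gh$, and $x$ by $gx$ outside $O$. So the nonzero coefficients of $\Theta_w^d$ are exactly the nonzero coefficients of the entries of $X_w^d$. ∎

## 4. Finite Orbits and co-NL

The next lemma gives all our lower bounds outside Section 5. Branches can cancel only if they have the same length, so we synchronize them with a clock.

**Lemma 8.** *Let $Go$ be infinite, and let $\Gamma\leq G$ fix it pointwise. Consider a nondeterministic logspace Turing machine whose branches all halt and whose transitions carry weights $\pm g$, with $g\in\Gamma$. Let $f(w)\in\mathbf Z\Gamma$ be the total weight of its accepting branches. Then $\{w\mid f(w)\text{ is nilpotent}\}$ belongs to $\{P_{\mathbf Z}\}$, and to $\{P_+\}$ if no minus sign is used.*

*Proof.* We ignore short inputs, by Lemma 6. The classical simulation of logarithmic space by multi-head automata (Hartmanis 1972) replaces each transition by a deterministic routine. Give that routine the weight of the transition. Use $\star$ for both endmarkers, and on acceptance rewind every pointer to the left end and enter a state $q_f$.

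We obtain a machine $\mathcal B$. Its runs from the initial configuration to $q_f$ have polynomial length and total weight $f(w)$. Their lengths are even, because each pointer has net displacement zero. Add a waiting loop of length two at $q_f$.

Now add $r$ pointers that count modulo $n^r$, where $2n^r$ exceeds the running time. To increment, advance the first pointer; if it lands on $\star$, advance the second; and so on. The new machine alternates two steps of $\mathcal B$ with one increment. At each overflow it checks that $\mathcal B$ is in $q_f$ with all its pointers on $\star$. If so it restarts $\mathcal B$, and otherwise it stops.

Apply Lemma 7 to the pointers used, and let $z$ be the initial configuration with clock zero. The cost of an increment depends only on the value of the clock. So all first returns to $z$ have the same length $\ell$, and their total weight is $f(w)$. Hence the $(z,z)$ entry of $X_w^{j\ell}$ is $f(w)^j$.

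On the other hand, the runs avoiding $z$ have bounded length. For each $j$ and all large $d$, the entries of $X_w^d$ therefore lie in the two-sided ideal generated by $f(w)^j$. Thus $X_w$ is nilpotent exactly when $f(w)$ is. ∎

**Proposition 9.** *Suppose $Ho$ is finite for every finitely generated $H\leq G$. Then $\{P_{\geq0}\}\subseteq\textbf{co-NL}$, with equality if and only if $Go$ is infinite. If $Go$ is finite, the class depends only on its size.*

*Proof.* By Lemma 7, a positive machine rejects exactly when a directed graph, computable in logarithmic space, has a cycle. This gives the inclusion. If $Go$ is infinite, Lemma 8 with all weights $1$ gives equality.

Let $|Go|=k$. A positive machine can keep in its state the permutation that has been applied to the pointers, and then needs no group element other than $1$. So the class depends only on $k$.

A nondeterministic two-way automaton with $2k$ heads detects a cycle: it guesses two copies of a configuration, runs one of them for a positive number of steps, and compares. For every number of heads, some language in **NL** requires more (Monien 1980). The inclusion is therefore strict. ∎

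## 5. Infinite Orbits and Recursive Enumerability

Let $H\leq G$ have a finite symmetric generating set $\Delta$. Words over $\Delta$ act by applying their letters successively. Let $W_H$ be the set of words fixing $o$, and $\mathbf{RE}(W_H)$ the class of languages recursively enumerable with oracle $W_H$. This class does not depend on $\Delta$.

**Proposition 10.** *A positive machine defined over $H$ decides a language in $\mathbf{RE}(W_H)$.*

*Proof.* A sequence of $d$ rules, with pointers $s_i$ and group elements $g_i$, inspects only the initial coordinates $(g_{i-1}\cdots g_1)^{-1}s_i$. The oracle tells us which of these coincide. Trying all their values decides whether a run of length $d$ exists. Search for a $d$ for which none does. ∎

Until Theorem 14, assume that $Ho$ is infinite. We prove the converse inclusion. For $\mathbf Z$ acting on itself, this is a form of the undecidability of mortality (Hooper 1966). Computation on Cayley graphs relative to the word problem was studied by da Cunha (2010).

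For a general action, there may be no path along which to lay out a tape. For the first Grigorchuk group acting on a suitable orbit, any $d$ generators bring only $O(d^{0.77})$ distinct pointers to $o$ (Bartholdi and Erschler 2012). We instead build a tower of finite machines, each carrying the state of the next. The idea of self-simulation comes from Gács (2001) and Durand, Romashchenko and Shen (2012).

### 5.1. Machines of Level $j$

Represent each point of $Ho$ by the least word leading to it from $o$, ordering words by length and then lexicographically. Number the points $0,1,2,\dots$ in the order of their representatives $v_0,v_1,v_2,\dots$. Each $t\in\Delta$ becomes a permutation of $\mathbf N$.

Prefixes of representatives are representatives. This has three consequences.

- Every $i>0$ has a neighbour $t(i)<i$, and $|v_i|\leq i$.
- We have $t(i)\leq|\Delta|(i+1)$. Indeed, a nonempty representative not exceeding $v_it$ has the form $v_{i'}t'$ with $i'\leq i$.
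- With oracle $W_H$, one can compute $t(i)$ in space $O(i+1)$ and time $2^{O(i+1)}$, by enumerating words and comparing their endpoints.

Put $m_j=(|\Delta|+1)^j$. Then
$$i\geq m_{j+1}\ \Longrightarrow\ t(i)\geq m_j\qquad(t\in\Delta).\tag{1}$$

Let $t_j$ fix $[0,m_j)$ pointwise and send each $i\geq m_j$ to the first of $t(i),t^2(i),\dots$ that is at least $m_j$. This is a permutation, with inverse $(t^{-1})_j$. By (1), $t_jt^{-1}$ is supported in $[0,m_{j+1})$. Hence $t_{j+1}t_j^{-1}$ is supported in $[m_j,m_{j+2})$.

**Definition 11.** Fix $c\geq1$. An *environment of level $j$* consists of a *memory* with $c$ bits in each cell $i\geq m_j$, a *shadow* with one bit in each cell $i\geq0$, and a head on the circular input. Its *window* is $[m_j,m_{j+1})$. The *instructions* are:

- read or write a specified memory bit in the window;
- read or write the shadow bit of cell $0$;
- read the input, or move the input head;
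- *shift* by $t\in\Delta$, which moves the memory contents by $t_j$ and the shadow contents by $t$;
- wait, or halt.

A *$j$-machine* has finitely many states. Each state specifies an instruction, and the next state is a function of the state and the answer. Runs start from any state and any environment.

**Lemma 12.** *For each $j$-machine $\mathcal A$ there is a machine with coefficients $1$ such that, whenever $n\geq2^{c+1}$, its runs on $w$ have bounded length if and only if those of $\mathcal A$ do.*

*Proof.* Extend the memory arbitrarily to the cells below $m_j$, so that every cell has a *label* of $c+1$ bits. For $i\neq0$, the label is the position of pointer $i$, any position of at least $2^{c+1}$ standing for label $0$. The label of cell $0$ and the state of $\mathcal A$ are kept in the finite control. Pointer $0$ is the input head.

To read a label, move back at most $2^{c+1}-1$ steps looking for $\star$, then return. To write one, rewind to $\star$ and advance. Since the window is a fixed finite set, this implements every instruction except shifts.

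For a shift, apply $t$. If $t(0)\neq0$, the input head is now pointer $t(0)$. In that case, read the label held by pointer $0$ into the control and rewind that pointer. Move pointer $t(0)$ backward and pointer $0$ forward until the former reaches $\star$. Then write the old label of cell $0$ into cell $t(0)$. In either case, finish by permuting the memory by $t_jt^{-1}$, which involves a fixed finite set of cells.

Each routine takes at least one step. It consists of boundedly many pieces, each of bounded length or a loop rewinding a pointer. It therefore ends within $O(n)$ steps, even when entered in the middle with arbitrary pointer positions. Between routines, every configuration encodes one of $\mathcal A$, and every configuration of $\mathcal A$ has an encoding. ∎

### 5.2. Simulating the Next Level

Fix $L\in\mathbf{RE}(W_H)$ and an oracle machine $E$ halting exactly on $L$. We describe a multitape Turing machine $\mathcal U$ that issues instructions of level $j$. Its parameters are $j$, an even $c\leq j$, and a program $e$ of length at most $j$.

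Put $\ell_{j+1}=c(m_{j+1}-m_j)/2$. An environment of level $j$ *encodes* a configuration of level $j+1$. Its state $y\in\{0,1\}^{\ell_{j+1}}$ is the first half of the window, and its environment is obtained by forgetting the window. Every such configuration has an encoding.

The machine $\mathcal U$ has three subroutines.

**Oracle queries.** To test whether $v\in W_H$, shift along $v$, read the shadow bit at $0$, and undo the shifts. Flip the shadow bit at $0$, repeat the experiment, and flip it back. The two readings differ exactly when $v$ fixes $0$. The environment is restored.

**Access to the next window.** Given $i\in[m_{j+1},m_{j+2})$, compute a path through successively smaller neighbours, ending at the first point $i'<m_{j+1}$. By (1), the whole path lies in $[m_j,\infty)$. The corresponding shifts therefore carry the content of cell $i$ to cell $i'$ of the window. Read or write there, then undo the shifts.

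**Shifts of the next level.** Shift by $t$, then permute the memory contents by $t_{j+1}t_j^{-1}$. This permutation is computable with the oracle, and its support lies in the two accessible windows. Apply it one cycle at a time, starting each cycle at its least element. In total the memory moves by $t_{j+1}$, which fixes the window of level $j$, and the shadow moves by $t$.

The other instructions are the same at both levels. So $\mathcal U$ can execute any instruction of level $j+1$ while preserving $y$. Its main program is the following.

1. Read $2j$ consecutive input letters and restore the head. If two occurrences of $\star$ were seen, then $w$ is known: run $E$ on $w$ for $j$ steps. If $E$ halts, issue *halt*. In this case we say that *test $j$ succeeds*.
2. Run $e$ on $(j+1,e)$, with read-only access to $y$, to obtain an instruction of level $j+1$. Execute it.
3. Run $e$ again, now also giving it the answer, to obtain $\ell_{j+1}$ bits. Write them in the second half of the window as they are produced. Copy them to the first half, and enter a state *done*.

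The runs of $e$ use a universal machine limited to $m_j$ work cells and $2^{m_j}$ steps. If a limit is exceeded or an output is malformed, $\mathcal U$ issues *halt*.

All cell numbers and path lengths that occur are $O(m_j)$. Hence $\mathcal U$ uses at most $Km_j$ cells and $2^{Km_j}$ steps, for a constant $K$ **independent of $j$, $c$, $e$, the input and the environment**.

### 5.3. The Classification

**Proposition 13.** *If $Ho$ is infinite, then $\mathbf{RE}(W_H)\subseteq\{P_+\}$.*

*Proof.* A configuration of $\mathcal U$ on $Km_j$ cells, together with a clock counting to $2^{Km_j}$, can be written with $K'm_j$ bits, for an integer constant $K'$. Set $c=4K'$, so that $\ell_j\geq K'm_j$.

Define a $j$-machine $\mathcal A_j^e$ with state set $\{0,1\}^{\ell_j}$. A state that does not code a configuration and a clock halts. If $\mathcal U$ is in *done*, the machine waits and passes to its *initial state*, namely the starting configuration of $\mathcal U$ on $(j,c,e)$ with clock zero. Otherwise it performs one step of $\mathcal U$ and increments the clock. It halts if the tapes or the clock overflow, or if the instruction is malformed.

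A transition of $\mathcal A_j^e$ only requires checking a format, updating a configuration of the fixed machine $\mathcal U$, incrementing a counter, or printing an initial state. So a single program $e_0$, given $(j,e)$ and read-only access to a state, computes the instruction and, given the answer, the next state. It uses space $O(j+|e|)$ and time $2^{O(j+|e|)}$.

Put $\mathcal A_j=\mathcal A_j^{e_0}$. Since $m_j$ is exponential in $j$, there is $j_0\geq\max(c,|e_0|)$ such that the limits on the runs of $e_0$ are never exceeded for $j\geq j_0$.

Fix $w$ and $j\geq j_0$. Because of the clock, there is a bound $d_j$ within which every run of $\mathcal A_j$ halts or next reaches the initial state. Call a passage from the initial state back to itself a *round*. It has at least two steps.

If test $j$ succeeds, no round is completed. If it fails, a round is completed exactly when the encoded configuration of $\mathcal A_{j+1}$ has a successor, and the round produces an encoding of that successor.

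Let $r_j\in[1,\infty]$ be the supremum of the lengths of the runs of $\mathcal A_j$. We have shown that
$$r_j\leq2d_j\quad\text{if test $j$ succeeds},\qquad 2r_{j+1}\leq r_j\leq(r_{j+1}+2)d_j\quad\text{otherwise}.$$
If $w\in L$, test $j$ succeeds for all large $j$, and downward induction gives $r_{j_0}<\infty$. If $w\notin L$, every test fails, so $r_{j_0}\geq2^k$ for all $k$. Apply Lemmas 12 and 6 to $\mathcal A_{j_0}$. ∎

**Theorem 14.** *For every group action, $\{P_+\}=\{P_{\geq0}\}$, and exactly one of the following holds, where $H$ ranges over the finitely generated subgroups of $G$.*

1. *$Go$ is finite. The class depends only on $|Go|$ and is strictly contained in* **co-NL**.
2. *$Go$ is infinite and every $Ho$ is finite. The class is* **co-NL**.
3. *Some $Ho$ is infinite. The class is $\bigcup_H\mathbf{RE}(W_H)$.*

*Proof.* Combine Propositions 5, 9, 10 and 13. In the third case, every $H$ lies in a finitely generated $H'$ with $H'o$ infinite, and $W_H$ is computable from $W_{H'}$. ∎

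The characterization of Aubert and Seiller is the second case for $\mathfrak S$. That case also covers $\mathbf Q/\mathbf Z$ acting on itself, whereas $\mathbf Z$ acting on itself gives exactly the recursively enumerable languages. Positive observations never characterize **PSPACE**, and they characterize **P** only if $\mathbf P=\mathbf{NL}$.

## 6. Signed Observations and $\mathbf{C_=L}$

The functions $f$ of Lemma 8 with $\Gamma$ trivial form the class **GapL**, and their zero sets form $\mathbf{C_=L}$ (Allender and Ogihara 1996). Verifying the characteristic polynomial of an integer matrix is complete for this class (Hoang and Thierauf 2000). To use linear algebra over the integers, we must eliminate complex coefficients, which may be transcendental.

**Lemma 15.** *Let $G=G_0\times\Gamma$, where $G_0$ is locally finite, $\Gamma$ acts trivially, and $\mathbf C\Gamma$ embeds in a division ring. For $\Phi\in P_{\mathbf C}$, one can compute from $w$, in logarithmic space, a polynomially bounded integer $D$ and a square matrix $Y_w$ over $\mathbf Z\Gamma$ such that*
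$$w\in[\Phi]\iff Y_w^D=0.$$
*The entries have polynomially bounded coefficients and are supported in a fixed finite subset of $\Gamma$.*

*Proof.* Lemma 7 gives a matrix over $\mathbf C[H_0\times\Gamma]$ with $H_0$ finite. The regular representation of $H_0$ turns it into a matrix $X$ over $\mathbf C\Gamma$, of polynomial size $D$, with entries in a fixed finite set. Over a division ring, a nilpotent matrix of size $D$ has zero $D$-th power. So $w\in[\Phi]$ exactly when $X^D=0$.

The coefficients generate a finite extension of a field $\mathbf Q(y_1,\dots,y_r)$, with the $y_i$ algebraically independent. Replace each coefficient by its multiplication matrix over that field, and multiply by a fixed common denominator. This gives a matrix $X'(y)$ over $\mathbf Z[y]\Gamma$, with entries of degree at most a constant $\delta$, such that $X^D=0$ exactly when $X'(y)^D=0$.

A polynomial of degree at most $D\delta$ is zero if it vanishes on $\{0,\dots,D\delta\}^r$. Let $Y_w$ be the direct sum of the values of $X'$ on this grid. ∎

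**Theorem 16.** *If $G$ is locally finite and $Go$ is infinite, in particular for $\mathfrak S$, then*
$$\{P_{\mathbf Z}\}=\{P_{\mathbf C}\}=\mathbf{C_=L}.$$

*Proof.* Lemma 8 gives $\mathbf{C_=L}\subseteq\{P_{\mathbf Z}\}$. Conversely, apply Lemma 15 with $\Gamma$ trivial. We have $Y_w^D=0$ exactly when $\operatorname{tr}\big(Y_w^D(Y_w^{\top})^D\big)=0$. This trace is in **GapL**: guess a closed walk of length $2D$, branch $|m|$ ways at an entry $m$, and record its sign. ∎

The remaining hypothesis, that entries be finite sums, cannot be dropped.

**Proposition 17.** *For $\mathfrak S$, every language $L$ is decided by an element of $\mathfrak M_6(\mathfrak G)$.*

*Proof.* For a word $v$, take the machine with states $\mathbf Z_{|v|+1}$ that passes from $i$ to $i+1$ by moving pointer $o$ forward from the letter $v_i$ to the letter $v_{i+1}$. It rejects $v$, and on $w\neq v$ its runs are shorter than $2n$. Proposition 5 gives a scalar matrix $\Phi_v\in\mathfrak M_6(\mathbf C)\otimes\mathfrak M_{k_v}(\mathbf C)$ that rejects $v$ and satisfies $(\Phi_v(N_w\otimes1))^{2n+1}=0$ for $w\neq v$.

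The stabilizer of $o$ generates a $\mathrm{II}_1$ factor commuting with $\mathfrak R_o$. Embed the algebras $\mathfrak M_{k_v}(\mathbf C)$ in pairwise orthogonal corners of this factor, by maps $\iota_v$. The bounded direct sum $\sum_{v\notin L}(\mathrm{Id}\otimes\iota_v)(\Phi_v)/\|\Phi_v\|$ decides $L$. ∎

## 7. Polynomial Time and Beyond

We encode a language $A$ by letting a new generator commute with a subgroup of a free group, a device going back to Higman (1961). The difficulty is the upper bound: an observation sums exponentially many group elements, and so might test exponentially many words of $A$ at once. We prevent this by repeating each word several times in its relator.

### 7.1. The Groups

Let $F$ be the free group on $\mathtt a,\mathtt b,z_1,\dots,z_9$, and write binary words with the letters $\mathtt a,\mathtt b$. For a language $A$, put
$$c_u=u\,z_1u\,z_2u\cdots z_9u,\qquad C_A=\langle c_u\mid u\in A\rangle,\qquad\Gamma_A=F(F/C_A)\rtimes F.$$
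Here $F(F/C_A)$ is free on generators $t_y$, for $y\in F/C_A$, which $F$ permutes by translation. The group $\Gamma_A$ is generated by $F$ and $t=t_{C_A}$, and $f\in F$ commutes with $t$ exactly when $f\in C_A$.

A nontrivial finitely generated subgroup of $\Gamma_A$ either has nontrivial image in $F$ or is free. In both cases it maps onto $\mathbf Z$, so $\Gamma_A$ is *locally indicable*. The complex group algebra of a locally indicable group embeds in a division ring (Jaikin-Zapirain and López-Álvarez 2020).

We use the graph $\Lambda_A$ of $C_A$ in the sense of Stallings (1983). Take the tree of prefixes of words of $A$, directed away from a base vertex, and the tree of their suffixes, directed towards it. For each $u\in A$, join the prefix $u$ to the suffix $u$ by a new *private path* labelled $z_1uz_2\cdots uz_9$. No two edges with the same label leave, or enter, the same vertex.

The reduced words readable from the base form a $C_A$-invariant subtree $\mathcal T_A$ of the Cayley tree of $F$. It projects onto $\Lambda_A$ by $y\mapsto C_Ay$. We write $[y,y']$ for geodesics of the Cayley tree, and call the words $z_iuz_{i+1}$ the *blocks of $u$*.

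**Lemma 18.**

1. *A block of $u$ labels exactly one path of $\Lambda_A$ if $u\in A$, and none otherwise. In particular, $c_u\in C_A$ if and only if $u\in A$.*
2. *If $f\notin C_A$, then $C_A\cap fC_Af^{-1}=\{1\}$.*
3. *Let $B\subseteq A$. A reduced path from the base that crosses a $z_5$-edge outside $\Lambda_B$ contains a segment*
$$z_1uz_2uz_3uz_4uz_5\quad\text{or}\quad(z_5uz_6uz_7uz_8uz_9)^{-1}$$
*with $u\in A\setminus B$. The path of every element of $C_A\setminus C_B$ crosses such an edge.*

*Proof.* (1) For $i\leq 8$, a $z_i$-edge lies on a private path, which determines the letters up to $z_{i+1}$.

(2) A nontrivial element of the intersection has its axis in $\mathcal T_A\cap f\mathcal T_A$. The axis projects to a reduced cycle, so it contains a block, starting at some vertex $y$. By (1), $C_Ay=C_Af^{-1}y$, so $f\in C_A$.

(3) A private path can only be entered at its ends. Moreover, deleting the $z_5$-edges leaves a spanning tree, and the associated free basis of $C_A$ consists of the $c_u$. ∎

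### 7.2. Testing Identities

An *automaton* consists of an integer row $\xi$, an integer column $\eta$, and a strictly upper triangular integer matrix $M(x)$ for each letter $x$. Extend $M$ multiplicatively to words. The automaton represents the finite sum $\sum_v(\xi M(v)\eta)\,v$. Our alphabets are closed under formal inverses.

The following techniques are standard; see Schützenberger (1961) and Tzeng (1992) for the first, and Benois (1969) for the unweighted form of the second. Black-box identity tests for free group algebras are given by Arvind *et al.* (2019).

**Lemma 19.** *Given an automaton, one can compute in polynomial time:*

1. *for any subalphabet, a set of words over it whose matrices span those of all words over it;*
2. *an automaton for the sum obtained by freely reducing all words.*

*One can therefore test in polynomial time whether the sum vanishes in the free group ring.*

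*Proof.* For (1), start from the empty word and extend retained words by one letter. Retain a word when its matrix is independent of those already retained.

For (2), let $R(x)$ be the sum of $M(v)$ over the words $v$ that reduce to the letter $x$ and have no proper prefix doing so. Let $R$ be the sum over the words reducing to $1$. Splitting at the first return to the root of the Cayley tree gives
$$R(x)=M(x)+\sum_{y\neq x}M(y)R(y^{-1})R(x),\qquad R=I+\sum_yM(y)R(y^{-1})R.$$
These equations determine the entries in order of distance from the diagonal. Each entry is a sum of at most exponentially many short products, so it has polynomially many bits. The coefficient of a reduced word $x_1\cdots x_k$ is $\xi R(x_1)\cdots R(x_k)R\eta$. Restrict to reduced words by remembering the last letter.

Finally, a sum of words vanishes exactly when its coefficients vanish on the set given by (1). ∎

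The group $C_A^d$ acts freely on $F^{d+1}$ by
$$(f_i)_{0\leq i\leq d}\longmapsto(\gamma_i^{-1}f_i\gamma_{i+1})_{0\leq i\leq d},\qquad \gamma_1,\dots,\gamma_d\in C_A,\quad\gamma_0=\gamma_{d+1}=1.$$
A finitely supported function $\alpha:F^{d+1}\to\mathbf Z$ is *$A$-null* if its sum over every orbit is zero. This property is preserved when $A$ grows. We represent such functions by automata, writing a tuple as the word $f_0\tau f_1\cdots\tau f_d$, with the $f_i$ reduced and $\tau$ a new letter.

**Lemma 20.** *From an automaton $\beta$ over the generators of $F$, the letter $t$, and their inverses, one can compute in polynomial time automata $\alpha_0,\dots,\alpha_m$ such that, for every $A$, $\beta$ vanishes in $\mathbf Z\Gamma_A$ if and only if all the $\alpha_d$ are $A$-null.*

*Proof.* Let $\ell$ bound the lengths of the words of $\beta$. Write its value as $\sum_{f\in F}\beta_ff$, with $\beta_f\in\mathbf ZF(F/C_A)$. Apply the expansion $t_y\mapsto1+\tau_y$ of Magnus (1935), with values in noncommutative power series.

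A nonzero $\beta_f$ has a nonzero term of degree at most $2\ell^2$. Indeed, choose in its support a word $t_{y_1}^{e_1}\cdots t_{y_k}^{e_k}$, with $y_j\neq y_{j+1}$, $e_j\neq0$, and $k$ maximal. For $i_1,\dots,i_k\geq1$, only words with this sequence $y_1,\dots,y_k$ contribute to $\tau_{y_1}^{i_1}\cdots\tau_{y_k}^{i_k}$, each with the factor $\prod_j\binom{e_j}{i_j}$. The polynomials $\binom e1,\dots,\binom e{2\ell}$ span all functions on $\{\pm1,\dots,\pm\ell\}$. So one of these coefficients, with all $i_j\leq2\ell$, is nonzero.

For $d\leq m=2\ell^2$, substitute $1+\tau$ for $t$ and $\sum_{i\leq d}(-\tau)^i$ for $t^{-1}$ in the automaton, writing $1$ as $\mathtt{aa}^{-1}$. Keep the words with exactly $d$ letters $\tau$, and reduce freely. This defines $\alpha_d$.

In the expansion, the tuple $(f_0,\dots,f_d)$ has value
$$\tau_{f_0C_A}\,\tau_{f_0f_1C_A}\cdots\tau_{f_0\cdots f_{d-1}C_A}\;f_0\cdots f_d.$$
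Two tuples have the same value exactly when they lie in the same orbit. So the part of degree $d$ vanishes exactly when $\alpha_d$ is $A$-null. ∎

The next lemma is the key step. As in the rank method of Nisan (1991), it rests on the inability of a small automaton to remember a word well enough to copy it.

**Lemma 21.** *From an automaton for $\alpha$ one can compute in polynomial time a set $U$ of binary words such that, for every $A$, $\alpha$ is $A$-null if and only if it is $(A\cap U)$-null.*

*Proof.* By Lemma 19, choose $U$ so that the $M(v)$ with $v\in U$ span the $M(u)$ for all binary $u$, and the $M(v^{-1})$ span the $M(u^{-1})$. Put $B=A\cap U$. Supposing that $\alpha$ is not $B$-null, we show that it is not $A$-null.

A *flag* is an occurrence of a factor $(z_kuz_{k+1}uz_{k+2}uz_{k+3})^{\pm1}$ with $u\in A\setminus U$. Let $\mu(f)$ count the $z_5$-edges separating $\mathcal T_B$ from $f\mathcal T_B$, that is, those of $[1,f]$ lying in neither tree. This number depends only on $C_BfC_B$. For a tuple $x=(f_i)$, put $\mu(x)=\sum_i\mu(f_i)$.

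Only finitely many $C_B^d$-orbits have nonzero sum. Among their members, choose $x$ with $\mu(x)$ maximal and then with as few flags as possible.

*The tuple $x$ has no flag.* Suppose that $f_i=g\,z_{k+1}uz_{k+2}\,h$ displays the middle block of a flag; inverse flags are treated in the same way. For $v\in U$, let $x^v$ be obtained by replacing this middle $u$ by $v$.

The two outer blocks cannot be read in $\Lambda_B$. So $\mathcal T_B$ lies entirely before the middle block and $f_i\mathcal T_B$ entirely after it, and this remains true after the replacement. It follows that $\mu(x^v)=\mu(x)$. It also follows that multiplying on either side by elements of $C_B$ never cancels a letter of the middle block.

Thus any element of $C_B^d$ sends $x$ and $x^v$ to words $yuy'$ and $yvy'$, with $y,y'$ independent of $v$. Write $M(u)=\sum_{v\in U}\kappa_vM(v)$. Since the action is free, the orbit sum of $x$ is the same linear combination of the orbit sums of the $x^v$. One of these is nonzero. But no flag contains a block of $v$, so $x^v$ has fewer flags than $x$, a contradiction.

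*If $f$ has no flag and $\gamma,\gamma'\in C_A$, then $\mu(\gamma^{-1}f\gamma')\geq\mu(f)$.* By Lemma 18(3), a $z_5$-edge of $[1,f]$ lying in $\mathcal T_A$ lies in $\mathcal T_B$. Applying this to $f^{-1}$, one lying in $f\mathcal T_A$ lies in $f\mathcal T_B$. So every edge counted by $\mu(f)$ separates $\mathcal T_A$ from $f\mathcal T_A$. It therefore separates $\gamma\mathcal T_B$ from $f\gamma'\mathcal T_B$, as required.

*The inequality is strict if $\gamma\notin C_B$ and $\gamma'\in C_B$.* The geodesic $[1,\gamma]$ contains a segment as in Lemma 18(3), beginning with a flag and ending with a $z_5$-edge $e$. The geodesic $[1,f]$ does not contain the last edge of that flag. So $e\notin[1,f]$, and the path from $f$ through $e$ contains a whole block of a word outside $B$. Hence $f\mathcal T_B$ omits $e$ and lies on the same side of it as $1$. The tree $\gamma\mathcal T_B$ projects into $\Lambda_B$, so it also omits $e$, and it lies on the other side. Thus $e$ is an additional separating edge.

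Now let $x'=(\gamma_i^{-1}f_i\gamma_{i+1})$ lie in the $C_A^d$-orbit of $x$ but outside its $C_B^d$-orbit. Since $\gamma_{d+1}=1$, some $i$ has $\gamma_i\notin C_B$ and $\gamma_{i+1}\in C_B$. Hence $\mu(x')>\mu(x)$, and by maximality the $C_B^d$-orbit of $x'$ has sum zero. The sum over the $C_A^d$-orbit of $x$ therefore equals the sum over its $C_B^d$-orbit, which is nonzero. ∎

**Lemma 22.** *Given an automaton for $\alpha$ and a finite list $B$, one can decide in polynomial time whether $\alpha$ is $B$-null.*

*Proof.* Drop the subscript $B$. We construct a complete invariant of orbits with values in a free group.

Let $\Lambda\times\Lambda$ be the graph of pairs of vertices and pairs of equally labelled edges. Choose a root in each of its components. For $f\notin C$, define a vertex $b(f)\in f\mathcal T$ as follows.

- If $\mathcal T$ and $f\mathcal T$ are disjoint, take the vertex of $f\mathcal T$ nearest to $\mathcal T$.
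- Otherwise, $y\mapsto(Cy,Cf^{-1}y)$ maps the tree $\mathcal T\cap f\mathcal T$ onto a component of $\Lambda\times\Lambda$, by path lifting. It is injective by Lemma 18(2). Take the preimage of the root.

For $\gamma,\gamma'\in C$ we have $b(\gamma f\gamma')=\gamma b(f)$. So the vertex $q(f)=Cf^{-1}b(f)$ of $\Lambda$ depends only on $CfC$.

Adjoin free generators $\sharp_{i,q}$ to $F$, for $0\leq i\leq d$ and $q$ a vertex of $\Lambda$. Put
$$\nu_i(f)=\begin{cases}f&\text{if }f\in C,\\ b(f)\,\sharp_{i,q(f)}\,b(f)^{-1}f&\text{otherwise,}\end{cases}\qquad\nu(x)=\nu_0(f_0)\cdots\nu_d(f_d).$$
Since $\nu_i(\gamma f\gamma')=\gamma\nu_i(f)\gamma'$, the map $\nu$ is constant on orbits.

Conversely, $\nu(x)$ determines the product $f_0\cdots f_d$ and the set of $i$ with $f_i\notin C$. For each such $i$, it determines $q(f_i)$ and $f_0\cdots f_{i-1}b(f_i)$, and hence the coset $f_0\cdots f_iC$. For the other $i$, this coset equals the preceding one. So $\nu(x)$ determines the orbit. Consequently $\alpha$ is $B$-null exactly when $\sum_x\alpha(x)\nu(x)=0$ in the free group ring.

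It remains to build an automaton for this sum. Factor a reduced word as $f=f'f''f'''$. Here $f'$ is the longest prefix readable from the base, ending at a vertex $p$. The word $f'''$ is the longest suffix of the remainder that labels a path to the base, starting at a vertex $q$. There are three cases.

- If $f''$ is nonempty, the two trees are disjoint and $\nu_i(f)=f'f''\,\sharp_{i,q}\,f'''$.
- If $f''$ is empty and $p=q$, then $f\in C$.
- Otherwise $\nu_i(f)=f'v\,\sharp_{i,q'}\,v^{-1}f'''$, where $v$ is a precomputed word leading from $(p,q)$ to its root $(p',q')$.

A finite transducer of polynomial size therefore computes $\nu$, keeping $i$ in its state. It reads $f'$, guesses $q$ and the start of $f'''$, and checks the path to the base. If $f''$ is nonempty, it also checks that its last letter cannot be read into $q$. Exactly one guess succeeds.

The product of this transducer with the automaton for $\alpha$ is acyclic. After padding empty outputs with $\mathtt{aa}^{-1}$, it gives an automaton for the required sum. Lemma 19 concludes. ∎

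### 7.3. The Characterization

A *polynomial-time positive truth-table reduction* computes a list of queries and then applies a polynomial-time test that is monotone in the answers. The *join* of two languages $L$ and $L'$ is $0L\cup1L'$.

**Theorem 23.** *Let $\mathcal C$ be a nonempty countable class of languages closed under joins and polynomial-time positive truth-table reductions. There is a countable group $\Gamma$ such that, for $\mathfrak S\times\Gamma$ acting on $\mathbf N$ through its first factor,*
$$\{P_{\mathbf Z}\}=\{P_{\mathbf C}\}=\mathcal C.$$
*If $\mathcal C$ has a complete language $A$ under logspace many-one reductions, one can take the twelve-generator group $\Gamma=\Gamma_A$.*

*Proof.* First take $\Gamma=\Gamma_A$ for an arbitrary $A$. The element $c_ut-tc_u$ vanishes exactly when $u\in A$. Otherwise it is not nilpotent, since $\mathbf Z\Gamma_A$ is a domain. If $u$ is computed from $w$ in logarithmic space, a logspace machine with two branches has this total weight. By Lemma 8, every language logspace reducible to $A$ lies in $\{P_{\mathbf Z}\}$.

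Conversely, let $\Phi\in P_{\mathbf C}$. By Lemma 15, membership in $[\Phi]$ amounts to the vanishing of the entries of $Y_w^D$. Each entry is represented by an automaton of polynomial size, obtained by chaining $D$ copies of $Y_w$. Lemmas 20 and 21 turn these into polynomially many conditions of the form "$\alpha$ is $(A\cap U)$-null". The sets $U$ do not depend on $A$. Once their members have been queried, Lemma 22 decides the conditions, which are monotone in the answers. So $[\Phi]$ has a positive truth-table reduction to $A$. This proves the last assertion.

In general, enumerate $\mathcal C$ as $L_1,L_2,\dots$. Let $\varphi$ be the injective endomorphism of $F$ that squares $\mathtt a$ and $\mathtt b$ and fixes the $z_i$. Put
$$A_0=\varnothing,\qquad A_{k+1}=\varphi(A_k)\cup\mathtt{ab}L_{k+1}.$$
Each $A_k$ belongs to $\mathcal C$, and $L_k$ is logspace reducible to $A_k$.

By Lemma 18(3), an element of $C_{A_{k+1}}\setminus\varphi(C_{A_k})$ has a factor $(z_i\mathtt{ab})^{\pm1}$, so it is not in $\varphi(F)$. Hence $\varphi^{-1}(C_{A_{k+1}})=C_{A_k}$. It follows that $\varphi$ induces an equivariant injection of the coset spaces, and thus an embedding $\Gamma_{A_k}\to\Gamma_{A_{k+1}}$.

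Let $\Gamma$ be the union of this chain. Every observation in $P_{\mathbf C}$ involves only one $\Gamma_{A_k}$, so the two inclusions proved above give the result. ∎

The theorem applies, with a finitely generated $\Gamma$, to **P**, **NP**, **co-NP**, **PSPACE** and **EXP**. It also applies to **BPP**, to the polynomial hierarchy, and to the class of decidable languages. For all these actions, the positive observations still decide exactly **co-NL**, by Theorem 14.

## 8. Conclusion and Perspectives

For positive observations, the search for groups characterizing larger complexity classes has a negative answer: **co-NL** is the largest class of decidable languages that any action characterizes. With signs, the original action gives $\mathbf{C_=L}$, and the usual classes from **P** upwards are all reached by other groups.

We have not classified all the classes obtained with signs. Also, the group of Theorem 23 is built from languages of the class it characterizes. It would be more informative to find, for **P** or **NP**, a group defined without reference to computation.
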